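# Ultimate limit on the recoil noise of optical pumping of a trapped atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recoil effects of optical pumping on a trapped three-level atom are optimized over all laser pulses, with arbitrary time dependence of amplitude, phase, and detuning, and without the Lamb–Dicke approximation. The anisotropy $A$ of the density of recoil shifts is shown to be a Fourier component of the distribution of the pumping time, and the attainable distributions are characterized by a single convex inequality. A stationary pump keeps $A$ away from unity, whereas pulses reach every value $0\le A<1$ at every branching ratio. The least noise added to a motional quadrature is proved to fall as the power $-2/3$ of the mean pumping time. The exact prefactor, two-sided bounds at finite time, and an asymptotically optimal pulse train are obtained. The exponent persists under a fixed deadline and under feedback from an imperfect photon counter.

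## I. Introduction

The electronic state of a trapped atom is usually reset by optical pumping [1], and each photon emitted on the way kicks the atom. This matters when the motion itself carries quantum information. For a grid state of a trapped ion, one repumping step was seen to lower a stabilizer expectation value from 0.68 to 0.58 [2]. Known remedies include a stiffer trap [3] and storage of the state in a mode of an ion crystal that is protected from the recoil [4].

The exact theory for a stationary pump is due to Wallentowitz and Toschek [5]. They showed that pumping convolves the motional phase-space distribution with a density of recoil shifts. Its total variance does not depend on the laser. The quadratures, however, receive noise in proportions between $1-A$ and $1+A$, and the anisotropy $A$ does depend on the laser. They maximized $A$ over the intensity of a resonant laser. That maximum is below unity and tends to zero when many photons are scattered. It is natural to ask what the best pump of any kind can do.

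Back-action on one quadrature can be evaded by acting on an oscillator only twice per period [6–8]. Spontaneous emission, however, does not stop when the laser is switched off. Thomas, Munk, and Blinov [9] showed that emission from a $\Lambda$ atom can be shortened by coherent de-excitation. They bounded the photon yield for a prescribed waveform, and found numerically that re-excited atoms leave an uncontrollable tail. This tail turns out to set the limit on the recoil noise.

In this paper we determine that limit. Let $\nu$ be the trap frequency, $\gamma_1$ and $\gamma_2$ the decay rates into the initial and the target state, and $\Gamma=\gamma_1+\gamma_2$. Over all pumps with mean duration at most $\bar T$, we prove

$$
\inf\,(1-A)\simeq\frac65\left[\frac{3\pi\gamma_1\nu^2}{\gamma_2\,\Gamma\,(\Gamma^2+4\nu^2)\,\bar T}\right]^{2/3},\tag{1}
$$

where $\simeq$ means that the ratio of the two sides tends to one for long pumping times. Two known ideas enter the derivation. One is the reduction of dissipative control to the spectrum of the density matrix, used by Sklarz, Tannor, and Khaneja to optimize the purification of a $\Lambda$ system [10]. The other is the reverse engineering of a pulse from a prescribed population [11].

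Section II gives the recoil density for an arbitrary pump, and Sec. III characterizes the possible distributions of the pumping time. Matching lower and upper bounds on the noise are derived in Sec. IV and evaluated in Sec. V. Section VI turns to the protection of motional states and to experimental requirements, and Sec. VII concludes.

## II. Optical pumping with an arbitrary laser pulse

### A. Quantum master equation

We use the model of Ref. [5], but let the laser depend on time. The laser couples $|1\rangle$ to $|3\rangle$, which decays to $|a\rangle$ at the rate $\gamma_a>0$, $a=1,2$. The target state $|2\rangle$ is dark. The trap is harmonic and state independent, and the beam is perpendicular to the motional axis. In the rotating frame, with $\hbar=1$,

$$
\begin{aligned}
\partial_t\hat\varrho={}&-i[\hat H(t),\hat\varrho]-\frac\Gamma2\{|3\rangle\langle3|,\hat\varrho\}\\
&+\sum_{a}\gamma_a\int_{-1}^1 ds\,\mu_a(s)\,\hat D(i\eta_ase^{i\nu t})\,|a\rangle\langle3|\hat\varrho|3\rangle\langle a|\,\hat D^\dagger(i\eta_ase^{i\nu t}).
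\end{aligned}\tag{2}
$$

Here $\hat D(\alpha)=\exp(\alpha\hat b^\dagger-\alpha^*\hat b)$ is the displacement operator, $\eta_a$ are the Lamb–Dicke parameters, and $\mu_a(s)=\mu_a(-s)$ are the normalized radiation patterns.

The atom starts in $|1\rangle$ at $t=0$, with any motional state. By a *pump* we mean any locally integrable Hamiltonian $\hat H(t)$ on the span of $|1\rangle$ and $|3\rangle$ that eventually takes the atom to $|2\rangle$ with certainty. Instantaneous pulses are included as limits. We abbreviate

$$
\lambda_a=\gamma_a/\Gamma,\qquad \Omega=\sqrt{\Gamma^2+4\nu^2},\qquad T_\nu=\pi/\nu .
$$

### B. The density of recoil shifts and its moments

Since $\hat D^\dagger(\alpha)\hat D(\beta)\hat D(\alpha)=e^{\beta\alpha^*-\beta^*\alpha}\hat D(\beta)$, Eq. (2) closes for each value of $\beta$. The electronic operator ${\rm Tr}_{\rm vib}[\hat D(\beta)\hat\varrho]$ equals the initial motional characteristic function times a matrix $\sigma(\beta,t)$. On the levels $1$ and $3$ this matrix starts from $|1\rangle\langle1|$ and obeys

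$$
\dot\sigma=-i[\hat H,\sigma]-\frac\Gamma2\{|3\rangle\langle3|,\sigma\}+\gamma_1\,\underline p_1(\beta,t)\,\sigma_{33}\,|1\rangle\langle1|,\tag{3}
$$

where $\underline p_a(\beta,t)=\int ds\,\mu_a(s)\exp[-2i\eta_as\,{\rm Re}(\beta e^{-i\nu t})]$. Complete pumping therefore multiplies the motional characteristic function by

$$
\underline p(\beta)=\gamma_2\int_0^\infty dt\;\underline p_2(\beta,t)\,\sigma_{33}(\beta,t).\tag{4}
$$

Expansion in the last term of Eq. (3) shows that $\underline p$ is the characteristic function of the random shift

$$
\alpha=\sum_{k=1}^n i\eta_{a_k}s_ke^{i\nu t_k}.\tag{5}
$$

The times $t_k$ and channels $a_k$ are those of the electronic quantum jumps. Given these, the $s_k$ are independent, with densities $\mu_{a_k}$. The density $p(\alpha)$ of this shift extends the recoil density of Ref. [5] to every pump.

From now on we set $\beta=0$, so that $\underline p_1=1$. We write $E=\sigma_{33}$ for the excited population and $N=\sigma_{11}+\sigma_{33}$ for the unpumped population. The time at which the atom reaches $|2\rangle$ has the probability density and the mean

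$$
f=-\dot N=\gamma_2E,\qquad \bar T=\int_0^\infty N\,dt .\tag{6}
$$

The $s_k$ have zero mean, so cross terms drop out of the second moments of Eq. (5). Both channels emit with the same time profile, at the mean rates $\gamma_aE=(\gamma_a/\gamma_2)f$. Hence

$$
\langle|\alpha|^2\rangle_p=\bar n_p=\eta_2^2\langle s^2\rangle_2+\frac{\lambda_1}{\lambda_2}\eta_1^2\langle s^2\rangle_1,\tag{7}
$$

$$
\langle\alpha^2\rangle_p=-\bar n_pAe^{i\phi_A},\qquad Ae^{i\phi_A}=\int_0^\infty f(t)\,e^{2i\nu t}dt .\tag{8}
$$

The quadrature $(\hat be^{i\phi}+\hat b^\dagger e^{-i\phi})/\sqrt2$ gains the variance $\bar n_p[1-A\cos(2\phi+\phi_A)]$. The best protected quadrature gains $\bar n_pR$, where

$$
R=1-A=\int_0^\infty f(t)h(t)\,dt,\qquad h(t)=1-\cos(2\nu t-\phi_A).\tag{9}
$$

We call $R$ the residual noise. A delay of the pump by less than $T_\nu$ turns the protection to any desired quadrature.

## III. The attainable distributions of the pumping time

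The Hamiltonian does not change the determinant $K=\sigma_{11}\sigma_{33}-|\sigma_{13}|^2$. From Eq. (3) one finds $\dot K=-\Gamma K+\gamma_1E^2$, so that

$$
K(t)=\gamma_1\int_0^te^{-\Gamma(t-t')}E(t')^2\,dt'.\tag{10}
$$

Because $|\sigma_{13}|^2=E(N-E)-K$, every pump satisfies

$$
E(t)^2+K(t)\le E(t)N(t).\tag{11}
$$

By Eqs. (6) and (10), this is a condition on $f$ alone. It expresses that decay back to $|1\rangle$ mixes the electronic state, and that no pulse can empty level $|3\rangle$ of a mixed state.

The condition is convex, since $\sqrt{E^2+K}$ is a seminorm of $f$ and $\sqrt{EN}$ is concave in $f$. There is also no further restriction. Appendix A shows that a probability density obeys Eq. (11) almost everywhere if and only if it is an $L^1$ limit of densities produced by pumps. Both $\bar T$ and $Ae^{i\phi_A}$ are linear in $f$, so the search over laser pulses becomes a convex problem.

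## IV. Bounds on the residual noise

We divide time into the cells $I_j=[jT_\nu,(j+1)T_\nu)$, $j\ge0$, and put $N_j=N(jT_\nu)$ and $W_j=N_j-N_{j+1}$. If $r$ is the time measured from the nearest zero of $h$, then $h=2\sin^2\nu r$. Two constants will appear:

$$
M_0=\frac{3\lambda_1\Omega}{\gamma_2},\qquad B=\frac65\,\frac{\nu^2}{\Omega^2}\,M_0^{2/3}.\tag{12}
$$

### A. Lower bound for every pump

Choose any numbers $0\le x_j\le x_*\le1$. Define the half-widths $\tau_j=x_j/\Omega$ and the thresholds $\ell_j=2\sin^2\nu\tau_j$, and likewise $\tau_*$ and $\ell_*$. Let $\ell(t)=\ell_j$ on $I_j$. With $y_+=\max(y,0)$,

$$
h-\ell\ \ge\ (h-\ell_*)_+-(\ell-h)_+ .\tag{13}
$$

The population $N$ is positive and nonincreasing. Equations (10) and (11) therefore imply

$$
E(t)\ge\frac{K(t)}{N(t)}\ge\gamma_1\int_0^te^{-\Gamma(t-t')}\frac{E(t')^2}{N(t')}\,dt' .\tag{14}
$$

Thus emission near a zero of $h$ forces later emission away from it.

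We multiply Eq. (13) by $E$, integrate, and use Eq. (14) in the first term on the right. Exchanging the integrals and then minimizing over $E$ at each time gives

$$
\int_0^\infty E\,(h-\ell)\,dt\ \ge\int_0^\infty\left[\gamma_1G\frac{E^2}{N}-(\ell-h)_+E\right]dt\ \ge-\int_0^\infty N\,\frac{(\ell-h)_+^2}{4\gamma_1G}\,dt .\tag{15}
$$

Here $G(t)=\int_0^\infty e^{-\Gamma t'}[h(t+t')-\ell_*]_+\,dt'$ is positive and has period $T_\nu$.

The last integrand in Eq. (15) vanishes unless $|r|\le\tau_*$. In this range $\dot G=\Gamma G$, so $G=G_0e^{\Gamma r}$, with

$$
G_0\ge\int_0^\infty e^{-\Gamma t'}(2\sin^2\nu t'-\ell_*)\,dt'=\frac{4\nu^2}{\Gamma\Omega^2}-\frac{\ell_*}{\Gamma}\ge\frac{4\nu^2}{\Gamma\Omega^2}\Big(1-\frac{x_*^2}2\Big).
$$

For $|r|\le\tau_j$ we also have

$$
\ell_j-h=2\sin\nu(\tau_j-r)\,\sin\nu(\tau_j+r)\le2\nu^2(\tau_j^2-r^2),\qquad \cosh\Gamma r\le1+\tfrac7{12}\Omega^2r^2 .
$$

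Each cell covers one full period. Consequently

$$
\int_{I_j}\frac{(\ell_j-h)_+^2}{G}\,dt\le\frac{4\nu^4}{G_0}\int_{-\tau_j}^{\tau_j}(\tau_j^2-r^2)^2\cosh\Gamma r\,dr\le\frac{16}{15}\,\Gamma\Omega^2\nu^2\tau_j^5\,\frac{1+x_*^2/12}{1-x_*^2/2}.
$$

The last fraction is at most $1+7x_*^2/6$. We insert this in Eq. (15), use $N\le N_j$ on $I_j$, and multiply by $\gamma_2$. The left side becomes $R-\sum_j\ell_jW_j$. With $\ell_j\ge2\nu^2\tau_j^2(1-x_*^2/12)$, we obtain

$$
R\ \ge\ \frac{\nu^2}{\Omega^2}\sum_j\left[2\Big(1-\frac{x_*^2}{12}\Big)W_jx_j^2-\frac45\Big(1+\frac{7x_*^2}{6}\Big)\frac{N_jx_j^5}{M_0}\right].\tag{16}
$$

No assumption has been made on the strength, bandwidth, or periodicity of the pump.

### B. A pulse train that meets the bound

Take a resonant pump $\hat H=\frac i2\kappa(t)(|3\rangle\langle1|-|1\rangle\langle3|)$ with a real Rabi frequency $\kappa$. The normalized variables $u=E/N$ and $c=\sigma_{31}/N$ obey

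$$
\dot u=-(\Gamma-\gamma_2u)u+\kappa c,\qquad \dot c=-\Big(\frac\Gamma2-\gamma_2u\Big)c+\frac\kappa2(1-2u).\tag{17}
$$

We prescribe the coherence $c$ and solve for $\kappa$. Choose $0<x_j\le x_*$ with $x_*^2\le\lambda_1/4$. Place a window of half-width $\tau_j=x_j/\Omega$ around each time $\tau_*+jT_\nu$, and measure $r$ from its center. Set $c=\sqrt g$, where

$$
g=\frac{x_j^2-\Omega^2r^2}{4\lambda_1}\quad\text{in window }j,\qquad g=0\quad\text{elsewhere}.\tag{18}
$$

To leading order, this is the profile that minimizes the integrand in Eq. (15). The same parabola solves an analogous variational problem in density estimation [12].

Define $d$ and $u<1/2$ by

$$
u(1-u)=g+d,\qquad \dot d=-(\Gamma-2\gamma_2u)\,d+\gamma_1u^2,\qquad d(0)=0,\tag{19}
$$

and apply the pulse

$$
\kappa=\frac{2\dot c+(\Gamma-2\gamma_2u)\,c}{1-2u}.\tag{20}
$$

The second of Eqs. (17) then holds by construction. The first follows by differentiating $u(1-u)=c^2+d$ and using the identity

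$$
(\Gamma-2\gamma_2u)(1-u)-\gamma_1u=(1-2u)(\Gamma-\gamma_2u).
$$

The pulse vanishes between the windows and is integrable within them. It excites the atom weakly and then returns the coherent part of the excitation to $|1\rangle$.

Since $u\ge g$, window $j$ reduces $N$ at least by the factor $e^{-m_j}$, where

$$
m_j=\gamma_2\int g\,dr=x_j^3/M_0 .\tag{21}
$$

Pumping is complete if $\sum_jm_j=\infty$. Appendix B shows that Eq. (19) has a solution for all times, and that

$$
R\ \le\ \frac{B}{(1-x_*^2/\lambda_1)^4}\sum_j\bar N_j\,m_j^{5/3},\qquad \bar N_j=\exp\Big(-\sum_{i<j}m_i\Big).\tag{22}
$$

## V. Results

### A. Minimum noise at a given mean pumping time

Let $R_{\min}(M)$ be the infimum of $R$ over all pumps with $\bar T\le MT_\nu$. For $M>1$ define $x_\pm=[M_0/(M\pm1)]^{1/3}$.

For the lower bound, take $x_j=x_*=x_+$ in Eq. (16). We have $\sum_jW_j=1$, and monotonicity of $N$ gives $\sum_jN_j\le1+M$. The sum in Eq. (16) is then at least $\frac65x_+^2-\frac{11}{10}x_+^4$.

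For the upper bound, take $x_j=x_*=x_-$ in Sec. IV B, so that $m_j=m=1/(M-1)$. Then

$$
\bar T\le2\tau_*+T_\nu\sum_{j\ge1}e^{-jm}\le T_\nu(1+1/m)=MT_\nu ,
$$

and $\sum_{j\ge0}me^{-jm}\le1+m$ in Eq. (22). Together these give the main result,

$$
\boxed{\ \frac65\frac{\nu^2}{\Omega^2}\,x_+^2\,(1-x_+^2)\ \le\ R_{\min}(M)\ \le\ \frac65\frac{\nu^2}{\Omega^2}\,\frac{x_-^2}{(1-x_-^2/\lambda_1)^4}\,\frac{M}{M-1}\ }\tag{23}
$$

The lower bound always holds, being trivial for $x_+>1$. The upper bound holds whenever $x_-^2\le\lambda_1/4$. Neither restricts the Lamb–Dicke parameters or the ratio $\nu/\Gamma$. For $M\to\infty$,

$$
R_{\min}=BM^{-2/3}\,[1+O(M^{-2/3})],\tag{24}
$$

which proves Eq. (1).

The exponent has a simple reading. A window of half-width $\tau$ adds noise proportional to $\tau^2$, and re-excitation adds noise proportional to the excited fraction $u$. The two balance for $u\propto\tau^2$, and the pumping rate then scales as $u\tau\propto\tau^3$.

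Combined with convexity, Eq. (24) also determines the range of the anisotropy. The values of $Ae^{i\phi_A}$ produced by pumps fill exactly the open unit disk (App. A). Thus the quadrature variances of the recoil density can be made equal, or arbitrarily unequal, at any branching ratio.

### B. Pumping with a deadline

An experiment may instead require that at most a fraction $\varepsilon$ remain unpumped at a fixed time, $N(JT_\nu)\le\varepsilon$. For fixed $0<\varepsilon<1$ and $J\to\infty$, App. C derives from Eqs. (16) and (22) the optimum

$$
\inf R\simeq\left[\tfrac53\big(1-\varepsilon^{3/5}\big)\right]^{5/3}B\,J^{-2/3}.\tag{25}
$$

It is reached by windows that grow with time, such that $N^{3/5}$ falls linearly. The prefactor stays below $(5/3)^{5/3}\approx2.34$, however small $\varepsilon$ is chosen.

### C. Comparison with stationary pumping and short pulses

Put $\tilde\nu=4\nu/\Gamma$, as in Ref. [5]. The supremum of $A$ over all constant intensities and detunings is (App. D)

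$$
A_{\rm st}=\begin{cases}\dfrac{\lambda_2}{\sqrt{\lambda_2^2+\tilde\nu^2}},&3\lambda_2\le2-\tilde\nu^2,\\[3mm]
\dfrac{\lambda_2\sqrt{(1+\tilde\nu^2)(4+\tilde\nu^2)}}{2\lambda_2+(3-\lambda_2)\tilde\nu^2},&\text{otherwise}.\end{cases}\tag{26}
$$

This equals the resonant optimum of Ref. [5], so detuning does not help.

The direct stroboscopic method applies an instantaneous pulse at each time $jT_\nu$. Then $E$ decays as $e^{-\Gamma t}$ within every cell, and Eq. (8) gives $A=\Gamma/\Omega$ for all pulse areas. Both methods therefore have a noise floor that longer pumping cannot lower.

As an example, take $\lambda_1=0.75$ and $\tilde\nu=0.16$, the values used to illustrate the anisotropy in Ref. [5]. Then $M_0\approx9.03$, and the formulas give:

| Pump | Residual noise $R$ |
|---|---|
| Best stationary pump, any duration | $0.158$ |
| Instantaneous pulses every $T_\nu$, any duration | $3.2\times10^{-3}$ |
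| Pulse train (20), $M=200$ | at most $5.2\times10^{-4}$ |
| Any pump, $M=200$ | at least $2.1\times10^{-4}$ |

A mean pumping time of 100 trap periods thus gains a factor of more than 300 over the stationary optimum.

### D. Feedback from a photon counter

Suppose that each photon of the decay $|3\rangle\to|1\rangle$ is counted with probability $\xi<1$, independently of its direction. Let $\hat H(t)$ depend on all earlier counts. Equations (6)–(9) remain valid. Between counts, the unnormalized conditional state starts from $|1\rangle$ and obeys Eq. (3) at $\beta=0$, with $\gamma_1$ replaced by $\gamma_1'=(1-\xi)\gamma_1$ and the same $\Gamma$.

Equation (15) therefore holds on each such segment, with $\gamma_1'$ in place of $\gamma_1$. Its outer members are linear in $E$ and $N$, so their inequality survives the sum over counting records. Hence the lower bound in Eq. (23) holds with $M_0$ replaced by $(1-\xi)M_0$.

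To attain it, use equal windows designed for the rates $\gamma_1'$ and $\gamma_2'=\Gamma-\gamma_1'$. After a count, switch off the laser and restart at the next multiple of $T_\nu$. The residual noise is that of a single segment, which Eq. (22) bounds by $\frac65(\nu/\Omega)^2x_*^2[1+O(x_*^2)]$. With $m=x_*^3/[(1-\xi)M_0]$, a segment occupies on average at most $1+\gamma_2/(\gamma_2'm)$ cells. The mean number of segments is $\gamma_2'/\gamma_2$, so $\bar T/T_\nu\le1/\lambda_2+1/m$. It follows that

$$
R_{\min}\simeq(1-\xi)^{2/3}BM^{-2/3}.\tag{27}
$$

The exponent changes only for $\xi=1$ or $\gamma_1=0$, where the conditional state stays pure. Instantaneous $\pi$ pulses can then hold the atom in $|3\rangle$ for $|r|\le\tau$ and in $|1\rangle$ otherwise. This gives $M\simeq1/(2\gamma_2\tau)$ and $R\simeq\frac23\nu^2\tau^2$. Conversely, Eq. (13) and $E\le N$ give, for every pump,

$$
R\ge2\sin^2\nu\tau-\tfrac83\gamma_2(M+1)\nu^2\tau^3 .
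$$

The choice $\tau=1/[2\gamma_2(M+1)]$ shows that in this ideal case $R_{\min}\simeq\pi^2/[6(\gamma_2\bar T)^2]$.

### E. Shape of the optimized recoil density

A small residual noise determines the entire density $p(\alpha)$. Let $\zeta_k$ be the sign of $\cos(\nu t_k-\phi_A/2)$, and define

$$
\alpha_0=ie^{i\phi_A/2}Y,\qquad Y=\sum_k\eta_{a_k}\zeta_ks_k .
$$

The calculation that led to Eq. (8), together with $1-|\cos y|\le\sin^2y$, gives

$$
\langle|\alpha-\alpha_0|^2\rangle=2\bar n_p\int_0^\infty f\,\big[1-|\cos(\nu t-\phi_A/2)|\big]\,dt\le\bar n_pR .\tag{28}
$$

The signs $\zeta_k$ do not alter the distribution of the symmetric variables $s_k$. Moreover, every pump scatters $n$ photons with probability $\lambda_2\lambda_1^{n-1}$. The law of $Y$ is therefore the same for all pumps:

$$
\langle e^{iqY}\rangle=\frac{\lambda_2\langle e^{iq\eta_2s}\rangle_2}{1-\lambda_1\langle e^{iq\eta_1s}\rangle_1}.\tag{29}
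$$

This is the recoil distribution of a free atom. As $R\to0$, the recoil density collapses onto a line carrying this distribution, although the pumping extends over many trap periods.

## VI. Motivation and context

### A. Protection of a complete motional state

Within the model, no pump can lower the heating $\bar n_p$. Squeezing before and unsqueezing after a displacement, however, stretches one component of the displacement and shrinks the other. This has been demonstrated with a trapped ion [13].

Let ideal operations of this kind enclose the pumping. They transform the covariance matrix of the quadrature shifts, whose eigenvalues are $\bar n_p(1\pm A)$, while preserving its determinant. The heating is half the trace, and is least when the eigenvalues are made equal. Its optimum over the squeezing and over all pumps is therefore

$$
\bar n_{\min}=\bar n_p\sqrt{R_{\min}(2-R_{\min})}\simeq\bar n_p\sqrt{2B}\,M^{-1/3}.\tag{30}
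$$

For any Hermitian operator $\hat X$ one has $|\langle e^{i\hat X}\rangle|^2\ge1-{\rm Var}\,\hat X$. We apply this to the generator of the displacement and average over shifts with $\langle\alpha^2\rangle=0$. For a pure motional state with mean excitation $\langle\hat n\rangle$, the infidelity is then at most $2\langle\hat n\rangle+1$ times the heating.

Every such state of finite energy can thus be preserved to any accuracy, even outside the Lamb–Dicke regime. The required squeezing parameter is $\frac14\ln[(2-R)/R]$. With a stationary pump, the same operations cannot bring the heating below $\bar n_p\sqrt{1-A_{\rm st}^2}$.

### B. Pulse requirements and observability

The optimal Rabi frequency has integrable singularities at the edges of each window. They can be removed at little cost by replacing Eq. (18) with $g=(x-\Omega|r|)^2/(6\lambda_1)$ for $\Omega|r|\le x$. To leading order in $x$, Eq. (20) is then a rectangular pulse with $|\kappa|=\Omega\sqrt{2/(3\lambda_1)}$ and a phase flip at its center. Now $m=x^3/(3M_0)$, and Eq. (B2) gives $R\le\frac35(\nu/\Omega)^2x^2[1+O(x^2)]$. At equal $M$, this exceeds the asymptotic optimum only by the factor $3^{2/3}/2\approx1.04$. The peak intensity stays bounded as $M$ grows.

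The added noise can be observed by measuring quadrature distributions [14], as proposed in Ref. [5]. The lower bounds cover arbitrary errors of laser amplitude, phase, and frequency, whereas the pulse train assumes exact resonance and synchronization. A beam component along the motional axis would add absorption recoil and Doppler shifts. These lie outside Eq. (2) and have not been treated here.

## VII. Summary and conclusions

The recoil density of optical pumping has been obtained for arbitrary laser pulses, and its anisotropy has been optimized over all of them. The only constraint on the timing of the emission is the convex inequality (11). It allows the noise in one quadrature to be suppressed without a floor at every branching ratio, which no stationary pump can do.

The cost is time. The least residual noise obeys the bounds (23) and the asymptotic law (1), and an explicit train of weak pulses attains this law. A deadline or imperfect feedback changes only the prefactor. With squeezing, the same pulses protect the full motional state, and the least heating falls as $\bar T^{-1/3}$.

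## Appendix A: Realization of a prescribed density

Call a probability density $f$ admissible if it obeys Eq. (11) almost everywhere. Such densities are bounded by $\gamma_2$. Under $L^1$ convergence, $N$ and $K$ converge uniformly, and $E$ converges almost everywhere along a subsequence. Limits of admissible densities are therefore admissible.

For the converse, first let $f$ be smooth, with $f(0)=0$ and $Q=E(N-E)-K>0$ for $t>0$. Differentiation gives

$$
\dot Q=(\dot E+\Gamma E)(N-2E)-\Gamma Q .
$$

Set $C=\sqrt Q$ and $\kappa=(\dot E+\Gamma E)/C$, in the manner of Ref. [11]. Then

$$
\dot E=-\Gamma E+\kappa C,\qquad\dot C=-\frac\Gamma2C+\frac\kappa2(N-2E).
$$

These are the Bloch equations of the resonant pump of Sec. IV B. Thus $f$ is realized exactly, provided that $\kappa$ is bounded near $t=0$.

One density of this kind is $f_0$, produced by a constant resonant pump with $0<\kappa_0<\Gamma/2$. Indeed, since $c\le1/2$, Eq. (17) gives $\dot u<0$ at $u=1/2$. Hence $u<1/2$ always, and then $c>0$ for $t>0$.

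Now let $f$ be any admissible density, extended by zero to $t<0$. Let $\psi$ be a smooth probability density supported in $[\epsilon,2\epsilon]$, and put

$$
f_\epsilon=(1-\epsilon)\,\psi*f+\epsilon f_0 .
$$

Delays preserve admissibility, so $\psi*f$ is admissible by convexity. The admixture of $f_0$ makes Eq. (11) strict for $t>0$. For $t<\epsilon$ we have $E=\epsilon E_0$ and $Q\ge\epsilon^2Q_0$, whence $|\kappa|\le\kappa_0$. Therefore $f_\epsilon$ is produced by a pump, and $f_\epsilon\to f$ in $L^1$.

Finally, let $Z$ be the set of values $Ae^{i\phi_A}$ of admissible densities. It is convex, and delays make it rotationally invariant. By Eq. (24) it contains points arbitrarily close to the unit circle, and hence the whole open disk. As $f$ varies, the realizable densities $f_\epsilon$ cover a centered open disk of radius at least $(1-\epsilon)|\int\psi\,e^{2i\nu t}dt|-\epsilon$, which tends to one. The value $A=1$ is excluded because $h>0$ almost everywhere.

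## Appendix B: Noise of the pulse train

Put $U=x_*^2/(3\lambda_1)\le1/12$, so that $g\le3U/4$. Equation (19) keeps $d\ge0$. As long as $u\le U$, we have $g+d\le U(1-U)$ and

$$
u^2\le\frac{g^2+2d(g+d)}{(1-U)^2}\le\frac{g^2}{(1-U)^2}+\frac{2Ud}{1-U}.
$$

It follows that

$$
\dot d\le-\Gamma'd+\frac{\gamma_1g^2}{(1-U)^2},\qquad\Gamma'=\Gamma\,\frac{1-3U}{1-U}.\tag{B1}
$$

Hence $d\le(3U/4)^2/[(1-U)(1-3U)]\le3U/44$, and $g+d\le9U/11<U(1-U)$. So $u$ never reaches $U$, and the solution exists for all times.

Changing the phase of $h$ in Eq. (9) can only increase the integral. We may therefore place the zeros of $h$ at the window centers. We use $E\le N(g+d)/(1-U)$. Since $\dot N\le0$, the product $Nd$ obeys Eq. (B1) with $g^2$ replaced by $Ng^2$. Integration yields

$$
R\le\frac{\gamma_2}{1-U}\int_0^\infty N\left[gh+\frac{\gamma_1g^2F}{(1-U)^2}\right]dt,\qquad F(t)=\int_0^\infty e^{-\Gamma't'}h(t+t')\,dt' .
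$$

In window $j$ we replace $N$ by its upper bound $\bar N_j$. As $g$ is even in $r$, only the even part of $F$ then contributes. This part is

$$
\frac{4\nu^2+\Gamma'^2h}{\Gamma'(\Gamma'^2+4\nu^2)}\le\Big(\frac\Gamma{\Gamma'}\Big)^3\frac{4\nu^2}{\Gamma\Omega^2}\Big(1+\frac{\Omega^2r^2}2\Big).
$$

With $h\le2\nu^2r^2$ we obtain, for any even window profile $g\le3U/4$,

$$
R\le\frac{\nu^2/\Omega^2}{(1-3U)^3}\sum_j\bar N_j\,\gamma_2\int_{-\tau_j}^{\tau_j}\left[2\Omega^2r^2g+4\lambda_1\Big(1+\frac{\Omega^2r^2}{2}\Big)g^2\right]dr .\tag{B2}
$$

For the parabola (18), $\gamma_2$ times the integral equals $m_jx_j^2\,[\frac25+\frac45(1+x_j^2/14)]$. This is at most $\frac65m_jx_j^2/(1-3U)$. Since $3U=x_*^2/\lambda_1$ and $x_j^2=(M_0m_j)^{2/3}$, Eq. (22) follows.

## Appendix C: The deadline problem

Put $a=1-\varepsilon^{3/5}$. For the upper bound, choose the windows such that $\bar N_j=(1-aj/J)^{5/3}$ for $j\le J$. Then $N(JT_\nu)\le\varepsilon$. Uniformly for $j<J$, we have $m_j=O(1/J)$ and

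$$
\bar N_jm_j^{5/3}=\Big(\frac{5a}{3J}\Big)^{5/3}[1+O(1/J)] .
$$

For $j\ge J$ take $m_j=J^{-2}$, which adds only $O(J^{-4/3})$ to the sum in Eq. (22). This attains Eq. (25).

For the lower bound, fix $0<x_*<1$ with $m_*=x_*^3/M_0<1$. In Eq. (16) choose $x_j^3=M_0\min(m_*,W_j/N_j)$. Then $N_jx_j^3/M_0\le W_j$, and

$$
R\ge B\,(1-x_*^2)\sum_jW_j\,\min(m_*,W_j/N_j)^{2/3}.\tag{C1}
$$

It suffices to consider pumps with $R=O(J^{-2/3})$. By Eq. (C1), the cells with $W_j/N_j>m_*$ then carry a total probability $w$ that tends to zero.

The deadline requires $\sum_{j<J}(N_j^{3/5}-N_{j+1}^{3/5})\ge a$. The exceptional cells contribute at most $w^{3/5}$ to this sum, because $N^{3/5}$ is a concave function of $N$ that vanishes at zero. Every other cell contributes at most $\frac35W_j[(1-m_*)N_j]^{-2/5}$. Hölder's inequality over these other cells, of which there are at most $J$, gives

$$
\sum\big(W_jN_j^{-2/5}\big)^{5/3}\ge J^{-2/3}\Big(\sum W_jN_j^{-2/5}\Big)^{5/3}\ge J^{-2/3}(1-m_*)^{2/3}\left[\tfrac53(a-w^{3/5})\right]^{5/3}.
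$$

The left side is part of the sum in Eq. (C1). Letting first $J\to\infty$ and then $x_*\to0$ completes the proof of Eq. (25).

## Appendix D: Stationary pumping with detuning

For constant Rabi frequency $\kappa$ and detuning $\Delta$, we take the Laplace transform of Eq. (3) at $\beta=0$ and eliminate the coherence:

$$
(z+\Gamma)\tilde E=\frac{\kappa^2}{2}\,\frac{z+\Gamma/2}{(z+\Gamma/2)^2+\Delta^2}\,(\tilde N-2\tilde E),\qquad z\tilde N=1-\gamma_2\tilde E .
$$

Set $z=-2i\nu$, $S=4\kappa^2/\Gamma^2$, and $\delta=2\Delta/\Gamma$. Equation (8) becomes

$$
\frac{\lambda_2}{Ae^{i\phi_A}}=v_0+\frac{\tilde\nu}{S}\,v_1+\frac{\tilde\nu\,\delta^2}{S(1+\tilde\nu^2)}\,v_2,
$$

where

$$
v_0=\lambda_2-i\tilde\nu,\qquad v_1=-3\tilde\nu-i(2-\tilde\nu^2),\qquad v_2=\tilde\nu-i(2+\tilde\nu^2).
$$

As $S$ and $\delta$ vary, the right side sweeps a wedge with apex $v_0$ and edge directions $v_1$ and $v_2$. Thus $\lambda_2/A_{\rm st}$ is the distance of this wedge from the origin.

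Regard the complex numbers as plane vectors. Then $v_0\cdot v_2>0$ and $v_0\cdot v_1=\tilde\nu(2-\tilde\nu^2-3\lambda_2)$. If the latter is nonnegative, the apex is the nearest point, which gives the first line of Eq. (26).

Otherwise, consider $v_\perp=2-\tilde\nu^2-3i\tilde\nu$. It satisfies

$$
v_\perp\cdot v_1=0,\qquad v_\perp\cdot v_2>0,\qquad v_\perp\cdot v_0=2\lambda_2+(3-\lambda_2)\tilde\nu^2>0 .
$$

The nearest point then lies on the resonant edge $\delta=0$, at the distance $v_\perp\cdot v_0/|v_\perp|$. This gives the second line.
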